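\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}
\title{On non-filling curves and the integral homology of finite covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -} \begin{small}
Boggi, Putman and Salter proved that the lifts of non-filling curves span the rational homology of every finite cover of a surface. We show that this is false over the integers, in every genus at least two. It holds for abelian covers and fails for nilpotent covers of class two. For metabelian covers the index of the span is not bounded by any polynomial in the degree.
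\end{small}

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ with fundamental group $\pi$. It is classical that $H_1(\Sigma,\Z)$ is generated by simple closed curves. Let now $X\to\Sigma$ be a finite connected cover, corresponding to a subgroup $K\subset \pi$. Every conjugation invariant subset $\mathcal{O}\subset\pi$ which is closed under powers defines a subgroup
$$H_1^{\mathcal{O}}(X,\Z)\subset H_1(X,\Z)=K/[K,K],$$
generated by the classes of the elements of $\mathcal{O}\cap K$, that is, by the closed lifts of the loops in $\mathcal{O}$. One would like to know for which $\mathcal{O}$ this inclusion is an equality for every $X$.

Simple closed curves and their powers are not enough. This was shown over $\Z$ by Koberda and Santharoubane \cite{KS}. Over $\Q$ it was shown by Malestein and Putman \cite{MP} for punctured surfaces and by Klukowski \cite{Klu} for closed ones; see also the work of Farb and Hensel \cite{FH} on graphs.

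A much larger family is that of the \emph{non-filling} loops, the loops which can be freely homotoped off some essential simple closed curve. For this family we write $H_1^{\nf}(X,\Z)$ and we put
$$D(X):=H_1(X,\Z)/H_1^{\nf}(X,\Z).$$
The question whether lifts of non-filling loops generate the homology of every finite cover is due to Kent. With rational coefficients it has a positive answer. Indeed, Boggi, Putman and Salter \cite[Theorem D]{BPS} prove that $H_1(X,\Q)$ is spanned by lifts of loops lying in embedded pairs of pants, and such loops are non-filling. Their theorem is a main ingredient of Hanany's recent work \cite{Han} on finite index subgroups of $\Aut(F_n)$.

Thus $D(X)$ is always a finite group, and the integral form of the question asks whether it is zero. The results quoted above do not decide this, and we know of no earlier answer. Our first result gives the answer, together with the nilpotency class at which it changes.

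\begin{teo}\label{A}
Let $g\geq 2$.
\begin{itemize}
\item[(i)] If $X\to\Sigma$ is regular with abelian deck group, then $D(X)=0$.
\item[(ii)] For every odd prime $p$ there is a regular cover $X\to \Sigma$, whose deck group has order $p^{2g^2}$, exponent $p$ and nilpotency class two, such that $D(X)$ surjects onto $(\Z/p)^{g-1}$.
\end{itemize}
\end{teo}

In particular the theorem of Boggi, Putman and Salter does not hold over $\Z$, and a finite index normal subgroup of $\pi$ need not be generated by its non-filling elements.

Next we ask how large $D(X)$ can be. Arguments with the transfer produce denominators which divide a power of the degree, so one might hope for a bound on $|D(X)|$ by a fixed such power. There is none.

\begin{teo}\label{B}
Let $N\geq 2$ be an integer and let $\ell\geq 2g(2g+1)$ be a prime which does not divide $N$. There is a regular cover $X\to\Sigma$ with metabelian deck group such that
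$$\deg(X/\Sigma)\leq N^{2g^2(2g+1)\ell^{2g-1}}\qquad\text{and}\qquad D(X)\twoheadrightarrow(\Z/N)^{(g-1)\ell^{2g}}.$$
Hence, for fixed $\Sigma$, every finite abelian group is a quotient of some $D(X)$, and $|D(X)|$ is not bounded by any polynomial in $\deg(X/\Sigma)$.
\end{teo}

Finally, we show that the statement cannot be repaired by restricting to sufficiently deep covers, or by allowing finitely many further topological types of loops or of immersed subsurfaces.

\begin{teo}\label{C}
Let $A_1,\dots,A_k$ be finitely generated subgroups of infinite index of $\pi$, and let $\mathcal{O}$ be the union of the subgroups $\varphi(A_i)$ for $1\leq i\leq k$ and $\varphi\in\Aut(\pi)$. Let $\Sigma_0\to\Sigma$ be a finite cover and let $B$ be a finite abelian group. Then there is a finite regular cover $X\to\Sigma$, factoring through $\Sigma_0$, such that $H_1(X,\Z)/H_1^{\mathcal{O}}(X,\Z)$ surjects onto $B$.
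\end{teo}

The proofs are elementary. In each case we construct an extension of finite quotients of $\pi$ whose kernel contains the image of no non-filling element, apart from the identity. Extensions of finite $p$-groups are used for the problem on simple closed curves in \cite{MP}, and the Magnus embedding is used in \cite{Klu}. Our groups of class two are of the kind familiar from Bogomolov's work on unramified Brauer groups \cite{Bog}, with degenerate bivectors in the role of the decomposable ones.

The paper is organized as follows. In section 2 we describe the non-filling elements algebraically and give a criterion for $D(X)$ to be nonzero. In section 3 we treat abelian covers and covers of class two, and we prove theorem \ref{A}. In section 4 we show that the homology class of a non-filling loop in an abelian cover is detected by a small set of characters, and we deduce theorem \ref{B}. Theorem \ref{C} is proved in section 5.

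\section{Non-filling elements}

Throughout the paper covers are finite, connected and unbranched, $\pi=\pi_1(\Sigma,*)$, and $[a,b]=aba^{-1}b^{-1}$.

\begin{defi}
A standard system is a family of generators $a_1,b_1,\dots,a_g,b_g$ of $\pi$ given by the edges of a cell decomposition of $\Sigma$ with the single vertex $*$ and a single face, attached along
$$r=[a_1,b_1]\cdots[a_g,b_g].$$
\end{defi}

Homeomorphisms of $(\Sigma,*)$ take standard systems to standard systems. So do the inner automorphisms of $\pi$, because they are induced by pushing the base point.

\begin{lemma}\label{normal}
\begin{itemize}
\item[(i)] A word in a standard system which omits one of the $2g$ generators is non-filling.
\item[(ii)] If $\gamma\in\pi$ is non-filling, there is a standard system in which $\gamma$ is a word omitting $b_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s$ be one of the generators. In the $4g$-gon, join the midpoints of the two sides labelled $s$ by an arc. This arc closes up to a simple closed curve $c_s$ which crosses the edge $s$ once, so $c_s$ is nonseparating. The arc cuts the polygon in two discs, and collapsing these shows that $\Sigma\setminus c_s$ deformation retracts onto the union of the other $2g-1$ edges. This proves (i).

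For (ii), let $c$ be an essential simple closed curve disjoint from a loop freely homotopic to $\gamma$. If $c$ separates, the side which does not contain the loop has positive genus, and we replace $c$ by a nonseparating curve on that side. Any two nonseparating simple closed curves differ by a homeomorphism \cite[\S 1.3]{FM}, which we can isotope so that it fixes $*$. So we may assume that $c=c_{b_1}$ for some standard system. By the first paragraph $\gamma$ is then conjugate to a word omitting $b_1$, and we conclude by conjugating the system.
\end{proof}

\begin{lemma}\label{criterion}
Let $1\to Z\to\widetilde{G}\to G\to 1$ be an exact sequence of finite groups with $Z$ abelian, and let $\rho:\pi\to\widetilde{G}$ be a surjection. Suppose that every non-filling $\gamma$ with $\rho(\gamma)\in Z$ satisfies $\rho(\gamma)=1$. If $X$ is the regular cover defined by $\pi\to G$, then $D(X)$ surjects onto $Z$.
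\end{lemma}

\begin{proof}
The fundamental group of $X$ is $K=\rho^{-1}(Z)$. The surjection $\rho:K\to Z$ factors through $H_1(X,\Z)$, and by hypothesis it kills the generators of $H_1^{\nf}(X,\Z)$.
\end{proof}

\section{Nilpotent covers}

We begin with the positive result, which holds already at the level of fundamental groups.

\begin{prop}\label{abelian}
Every subgroup $K\subset\pi$ containing $[\pi,\pi]$ is generated by non-filling elements.
\end{prop}

\begin{proof}
Fix a standard system. The group $[\pi,\pi]$ is generated by the conjugates of the commutators of two generators. Since $2g\geq 4$, these are non-filling by lemma \ref{normal} (i). Every class in $H_1(\Sigma,\Z)$ is a multiple of a primitive class, and every primitive class is represented by a simple closed curve \cite[Proposition 6.2]{FM}. Hence every element of $K$ is congruent modulo $[\pi,\pi]$ to a power of a simple loop. This power is non-filling and belongs to $K$.
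\end{proof}

Let now $p$ be an odd prime and put $V:=H_1(\Sigma,\F_p)$. We denote by $\bar\gamma\in V$ the class of $\gamma\in\pi$. We fix a standard system and put
$$\omega:=\sum_{i=1}^g\bar a_i\wedge\bar b_i\in\Lambda^2V.$$
We view the elements of $\Lambda^2V$ as alternating forms on the dual space $V^*$. Then $\omega$ is nondegenerate. On the other hand, if $W\subset V$ is a hyperplane, every element of $\Lambda^2W$ is degenerate, because a linear form vanishing on $W$ lies in its radical.

\begin{lemma}\label{forms}
There is a subspace $P\subset\Lambda^2V$ of dimension $g$ which contains $\omega$ and all of whose nonzero elements are nondegenerate.
\end{lemma}

\begin{proof}
Put $q=p^g$. For $\alpha\in\F_q$ consider the alternating $\F_p$-bilinear form
$$\omega_\alpha(u,u'):=\mathrm{Tr}_{\F_q/\F_p}\bigl(\alpha\det(u,u')\bigr)$$
on $\F_q^2$. If $\alpha\neq0$ and $u\neq 0$, the map $u'\mapsto\alpha\det(u,u')$ is onto $\F_q$. As the trace is not zero, $\omega_\alpha$ is nondegenerate for every $\alpha\neq 0$. All symplectic spaces of dimension $2g$ over $\F_p$ are isomorphic, so we can identify $(V^*,\omega)$ with $(\F_q^2,\omega_1)$. We take $P=\{\omega_\alpha\mid\alpha\in\F_q\}$.
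\end{proof}

Put $C:=\Lambda^2V/\F_p\omega$. We define a group structure on $\widetilde{G}:=V\times C$ by
$$(v,\eta)(v',\eta'):=\bigl(v+v',\ \eta+\eta'+\tfrac12\,v\wedge v'\bigr).$$
This group has exponent $p$, the subgroup $C=0\times C$ is central, and
$$[(v,\eta),(v',\eta')]=(0,v\wedge v').$$
Since $\omega=0$ in $C$, there is a homomorphism $\rho:\pi\to\widetilde{G}$ which sends each generator $s$ of the fixed system to $(\bar s,0)$. It is surjective, because the commutators of these elements generate $C$. The first component of $\rho(\gamma)$ is $\bar\gamma$ for every $\gamma\in\pi$.

\begin{lemma}\label{degenerate}
Let $\gamma$ be a non-filling element such that $\rho(\gamma)\in C$. Then $\rho(\gamma)$ is the class of a degenerate element of $\Lambda^2V$.
\end{lemma}

\begin{proof}
By lemma \ref{normal} (ii), $\gamma$ is a word in $2g-1$ elements $s_1,\dots,s_{2g-1}$ of some standard system, not necessarily the fixed one. The classes $\bar s_i$ form a basis of a hyperplane $W\subset V$. So there is a linear map $\lambda:W\to C$ with $\rho(s_i)=(\bar s_i,\lambda(\bar s_i))$ for all $i$. Let $C_W$ be the image of $\Lambda^2W$ in $C$. The set
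$$\{(w,\lambda(w)+\xi)\mid w\in W,\ \xi\in C_W\}$$
is a subgroup of $\widetilde{G}$. It contains all the $\rho(s_i)$, hence it contains $\rho(\gamma)$. Since $\bar\gamma=0$, we obtain $\rho(\gamma)\in C_W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
Assertion (i) follows from proposition \ref{abelian}. For (ii), let $P$ be as in lemma \ref{forms} and put
$$Z:=P/\F_p\omega\subset C,\qquad G:=\widetilde{G}/Z.$$
Then $Z\cong(\Z/p)^{g-1}$. The commutator subgroup of $G$ is the central subgroup $\Lambda^2V/P$, of dimension $g(2g-1)-g=2g^2-2g>0$. Thus $G$ has class two, exponent $p$ and order $p^{2g^2}$.

Let $\gamma$ be non-filling with $\rho(\gamma)\in Z$. By lemma \ref{degenerate}, $\rho(\gamma)$ is the class of a degenerate $\xi\in\Lambda^2V$. Since $\omega\in P$ we have $\xi\in P$, and therefore $\xi=0$. So lemma \ref{criterion} applies.
\end{proof}

\section{Metabelian covers}

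In this section we put $n:=2g$, and we fix an integer $N\geq2$ and a prime $\ell$ which does not divide $N$. Let $Y\to\Sigma$ be the regular cover with deck group $E:=H_1(\Sigma,\F_\ell)$ and let $K_Y\subset\pi$ be its fundamental group. We put $M:=H_1(Y,\Z/N)$ and we denote by $[\gamma]\in M$ the class of $\gamma\in K_Y$.

Let $\zeta\in\mathbb{C}$ be a primitive $\ell$-th root of unity. An element $f$ of $E^*:=\mathrm{Hom}(E,\F_\ell)$ defines a character $\chi_f:=\zeta^{f}$ of $E$, and hence of $\pi$. The elements
$$e_f:=\ell^{-n}\sum_{x\in E}\chi_f(x)^{-1}x\ \in\ \Z[1/\ell,\zeta][E]\qquad(f\in E^*)$$
are orthogonal idempotents with sum $1$. We put $R:=\Z[\zeta]/(N)$. This ring is a free $\Z/N$-module, so $M$ embeds in $M\otimes R=H_1(Y,R)$, on which the $e_f$ act. Since $\prod_{j=1}^{\ell-1}(1-\zeta^j)=\ell$, the element $\zeta^i-\zeta^j$ is a unit of $R$ whenever $i\not\equiv j \pmod \ell$.

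\begin{defi}
A subset $T\subset E^*$ is admissible if it contains $0$, is stable under multiplication by $\F_\ell^{\times}$, and contains at least two points of every affine line of $E^*$ which does not pass through $0$.
\end{defi}

If $T$ is admissible, the idempotent $e_T:=\sum_{f\in T}e_f$ is invariant under $\mathrm{Gal}(\Q(\zeta)/\Q)$. So it belongs to $\Z[1/\ell][E]$ and it acts on $M$.

We recall how the components $e_f[\gamma]$ are computed by the free differential calculus \cite{Fox}. Choose a standard system. For a word $w$ in this system let $\nabla w(f)\in R^n$ be the vector of the Fox derivatives of $w$, evaluated by $\chi_f$. The cellular chain complex of $Y$ with coefficients in $R$ has the form $R[E]\to R[E]^n\to R[E]$, and the lift of a word is the $1$-chain given by its Fox derivatives. Multiplying by $e_f$ we obtain the complex
\begin{equation}\label{complex}
R\xrightarrow{\ \nabla r(f)\ }R^n\xrightarrow{\ (\chi_f(s)-1)_s\ }R,
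\end{equation}
where $s$ runs through the generators and
\begin{equation}\label{fox}
\nabla r(f)_{a_i}=1-\chi_f(b_i),\qquad\nabla r(f)_{b_i}=\chi_f(a_i)-1.
\end{equation}
Therefore, if the word $w$ represents $\gamma\in K_Y$,
\begin{equation}\label{vanish}
e_f[\gamma]=0\quad\Longleftrightarrow\quad\nabla w(f)\in R\cdot\nabla r(f).
\end{equation}

The next proposition is the main point of the section.

\begin{prop}\label{detect}
Let $T$ be admissible and let $\gamma\in K_Y$ be non-filling in $\Sigma$. If $e_T[\gamma]=0$, then $[\gamma]=0$.
\end{prop}

\begin{proof}
By hypothesis $e_{f'}[\gamma]=0$ for all $f'\in T$. We fix $f\in E^*$ and we prove that $e_f[\gamma]=0$.

By lemma \ref{normal} (ii) we can choose the standard system so that $\gamma$ is represented by a word $w$ omitting $b_1$. Let $L\subset E^*$ be the set of the $f'$ which agree with $f$ on all the generators other than $b_1$. This is an affine line through $f$. The Fox derivatives of $w$ do not involve $b_1$, so the vector $v:=\nabla w(f')$ does not depend on $f'\in L$. By \eqref{vanish} it suffices to prove that $v=0$.

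Suppose first that $0\in L$. We have $0\in T$, and $\nabla r(0)=0$ by \eqref{fox}. Hence $v=0$ by \eqref{vanish}.

Suppose next that $0\notin L$. Then $L\cap T$ contains two distinct points $f',f''$, and by \eqref{vanish} there are $u',u''\in R$ such that
\begin{equation}\label{two}
v=u'\,\nabla r(f')=u''\,\nabla r(f'').
\end{equation}
Since $0\notin L$, there is a generator $s\neq b_1$ with $f(s)\neq0$. Consider the coordinate indexed by $b_i$ if $s=a_i$, and by $a_i$ if $s=b_i$. By \eqref{fox}, the vectors $\nabla r(f')$ and $\nabla r(f'')$ have the same entry $\pm(1-\chi_f(s))$ there, and this entry is a unit. So $u'=u''$. Now the coordinate of \eqref{two} indexed by $a_1$ gives
$$u'\bigl(\chi_{f'}(b_1)-\chi_{f''}(b_1)\bigr)=0.$$
The second factor is a unit because $f'(b_1)\neq f''(b_1)$. Thus $u'=0$ and $v=0$.
\end{proof}

\begin{prop}\label{cover}
Let $T$ be admissible and let $X_T$ be the cover of $\Sigma$ with fundamental group
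$$K_T:=\Ker(K_Y\longrightarrow e_TM).$$
Then $X_T\to\Sigma$ is regular, its deck group is metabelian of order $\ell^nN^{2+(n-2)|T|}$, and $D(X_T)$ surjects onto $(\Z/N)^{(n-2)(\ell^n-|T|)}$.
\end{prop}

\begin{proof}
The kernel of the surjection $K_Y\to M$ is characteristic in $K_Y$, hence normal in $\pi$. The quotient $\widetilde{G}$ of $\pi$ by this kernel is an extension of $E$ by $M$, in which $E$ acts on $M$ by deck transformations. So $\widetilde{G}$ is metabelian and the submodule $Z:=(1-e_T)M$ is a normal subgroup. Its inverse image in $\pi$ is $K_T$. By proposition \ref{detect} the hypothesis of lemma \ref{criterion} is satisfied, so $D(X_T)$ surjects onto $Z$.

It remains to determine $e_TM$ and $Z$. They are the reductions modulo $N$ of two complementary direct summands of the free $\Z[1/\ell]$-module $H_1(Y,\Z[1/\ell])$. These summands are free, and their ranks can be computed from the complexes \eqref{complex} with $\mathbb{C}$ in place of $R$. For $f=0$ both maps vanish, so the first homology has dimension $n$. For $f\neq0$ both maps are nonzero, so it has dimension $n-2$. Hence $e_TM$ is free over $\Z/N$ of rank $2+(n-2)|T|$, and $Z$ is free of rank $(n-2)(\ell^n-|T|)$.
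\end{proof}

To apply the proposition we need admissible sets which are small compared with $E^*$.

\begin{lemma}\label{small}
There is an admissible set $T$ with $|T|\leq g(2g+1)\ell^{n-1}$.
\end{lemma}

\begin{proof}
Choose linear coordinates $y_1,\dots,y_n$ on $E^*$. Let $T$ be the union of the hyperplanes $y_i=0$ and $y_i+y_j=0$ for $i<j$. There are $n(n+1)/2=g(2g+1)$ of them, which gives the bound. Clearly $T$ contains $0$ and is stable under scalars.

Let $L$ be a line with direction $d$ which does not pass through $0$. Choose $i$ with $y_i(d)\neq0$, and let $f\in L\cap T$ be the point of $L$ where $y_i$ vanishes. Since $f\neq0$, there is $j\neq i$ with $y_j(f)\neq 0$. Put $h:=y_j$ if $y_j(d)\neq0$, and $h:=y_i+y_j$ otherwise. In both cases $h(d)\neq0$ and $h(f)\neq 0$. So $h$ vanishes at a point of $L$ different from $f$, and this point also belongs to $T$.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
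Put $m:=g(2g+1)$, let $T$ be as in lemma \ref{small} and take $X:=X_T$. Since $\ell\geq2m$ we have $|T|\leq\ell^n/2$, and so
$$(n-2)(\ell^n-|T|)\geq(g-1)\ell^{n}.$$
By proposition \ref{cover} this gives the assertion on $D(X)$. As $\ell\leq N^{\ell}$, we also have
$$\log_N\deg(X/\Sigma)\leq n\ell+2+(n-2)m\ell^{n-1}\leq nm\ell^{n-1},$$
which is the stated bound on the degree. The two estimates imply that
$$|D(X)|\geq\deg(X/\Sigma)^{(g-1)\ell/(nm)}.$$
Letting $\ell$ tend to infinity, we see that there is no polynomial bound, and that every finite abelian group killed by $N$ is a quotient of some $D(X)$.
\end{proof}

\section{Larger families of loops}

In this section we apply the previous construction to a finite cover of $\Sigma$. We use the following theorem of Scott \cite{Sco}: every finitely generated subgroup of $\pi$ is the fundamental group of an incompressible compact subsurface of some finite cover of $\Sigma$.

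\begin{lemma}\label{scott}
Let $A_1,\dots,A_k$, $\mathcal{O}$ and $\Sigma_0$ be as in theorem \ref{C}. There is a characteristic subgroup $\pi'\subset\pi$ of finite index, contained in $\pi_1(\Sigma_0)$, such that every element of $\mathcal{O}\cap\pi'$ is non-filling in the corresponding cover $\Sigma'$.
\end{lemma}

\begin{proof}
We may assume that the $A_i$ are nontrivial. By Scott's theorem $A_i=\pi_1(S_i)$ for an incompressible compact subsurface $S_i$ of a finite cover $\Sigma_i$. Since $A_i$ is nontrivial and of infinite index, $S_i$ has a boundary component which is essential in $\Sigma_i$. So the elements of $A_i$ are non-filling in $\Sigma_i$.

Let $\pi'$ be a characteristic subgroup of finite index of $\pi$ contained in $\pi_1(\Sigma_i)$ for $0\leq i\leq k$. The inverse image in $\Sigma'$ of an essential simple closed curve of $\Sigma_i$ is a disjoint union of essential simple closed curves. Hence the elements of $A_i\cap\pi'$ are non-filling in $\Sigma'$. Finally, every $\varphi\in\Aut(\pi)$ restricts to an automorphism of $\pi'$, which is induced by a homeomorphism of $\Sigma'$ by the Dehn--Nielsen--Baer theorem \cite[Theorem 8.1]{FM}. So the elements of $\varphi(A_i)\cap\pi'=\varphi(A_i\cap\pi')$ are non-filling in $\Sigma'$ as well.
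\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Let $\pi'$ and $\Sigma'$ be as in lemma \ref{scott} and let $g'$ be the genus of $\Sigma'$. Choose $N\geq2$ with $NB=0$ and a prime $\ell$ which does not divide $N$. We use the notation of section 4 for the surface $\Sigma'$, so that $n=2g'$.

The subgroups $K_Y$ and $\Ker(K_Y\to M)$ are characteristic in $\pi'$, hence normal in $\pi$. So $\pi$ acts by conjugation on $E$ and on $M$, compatibly with the $E$-module structure of $M$. Its action on $E$, and hence on $E^*$, factors through $\pi/\pi'$. Let $T$ be the union of the translates under $\pi/\pi'$ of the set given by lemma \ref{small}. Then $T$ is admissible and
$$|T|\leq[\pi:\pi']\,g'(2g'+1)\,\ell^{n-1}.$$
Since $T$ is invariant, the action of $\pi$ on $M$ commutes with $e_T$. Therefore $K_T$ is normal in $\pi$, and $X:=X_T$ is a regular cover of $\Sigma$ which factors through $\Sigma_0$.

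By lemma \ref{scott} the elements of $\mathcal{O}\cap K_T$ are non-filling in $\Sigma'$. So proposition \ref{cover}, applied to $\Sigma'$, gives a surjection
$$H_1(X,\Z)/H_1^{\mathcal{O}}(X,\Z)\twoheadrightarrow(\Z/N)^{(n-2)(\ell^n-|T|)}.$$
The exponent tends to infinity with $\ell$, so the group on the right surjects onto $B$ when $\ell$ is large.
\end{proof}

\begin{rmk}
By lemma \ref{normal}, the set of all non-filling elements is a set $\mathcal{O}$ as in theorem \ref{C}, with $k=1$. The closed curves with at most a given number of self-intersections fall into finitely many orbits under homeomorphisms. So the theorem still applies if we add all of these curves and their powers to $\mathcal{O}$.
\end{rmk}

\begin{rmk}
All the torsion that we construct in $D(X)$ is at primes dividing the order of the deck group. We do not know whether $D(X)$ can have $p$-torsion when $X\to\Sigma$ is regular of degree prime to $p$.
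\end{rmk}

\end{document}
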